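\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[A Quillen--Suslin theorem for amenable groupoids]{On a Quillen--Suslin theorem for inverse semigroups and amenable groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study projective modules over the Steinberg algebra of an amenable ample groupoid whose isotropy groups are free abelian of finite rank. We show that the finitely generated ones are classified by the type semigroup of the groupoid if and only if this holds stably, i.e.\ on the level of $K_0$, for every open invariant set. Neither minimality nor finite dimensionality is assumed.

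The stable condition holds whenever the groupoid has a cocycle with AF kernel into a torsion free Farrell--Jones group. We thereby determine all finitely generated projective modules for amenable Cantor actions of torsion free hyperbolic groups, for free Cantor actions of torsion free solvable groups, and for the inverse semigroups of graphs and of tilings of finite type in any dimension.

The proof combines an orientation lemma for graphs over amenable groupoids with a decomposition of the unit space into pieces modelled on Laurent polynomial rings.
\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

The subject of this article is the extent to which an inverse semigroup, or its groupoid, determines the projective modules over its algebra.

Two lines of work lead to this question. The first is the passage from inverse semigroups to groupoids due to Paterson \cite{Pat} and Kellendonk \cite{Kel}. Lenz \cite{Len} obtained both constructions from the order of the semigroup. He also described the open invariant sets, and hence the ideals of the $C^*$-algebra in the essentially principal case, by means of the idempotents of the semigroup. Graphs and tilings are thereby treated in one theory.

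The lattice of open invariant sets of an ample groupoid $G$ is the lattice of order ideals of a much finer invariant, the type semigroup $\Typ(G)$. Its algebraic counterpart is the monoid $V(A)$ of finitely generated projective modules over the Steinberg algebra $A=A_K(G)$. Each compact open set of units gives an idempotent of $A$, so there is a homomorphism
$$\iota:\Typ(G)\longrightarrow V(A_K(G)).$$
One would like to know when $\iota$ is an isomorphism. This was proved for graphs by Ara, Moreno and Pardo \cite{AMP} and for the groupoids of separated graphs by Ara and Exel \cite{AE}. Both proofs rest on Bergman's theory of coproducts, which is not available for tilings of dimension two or more. The question is raised for a further class of amenable groupoids in \cite[Remark 7.7]{ABPS}.

The second line is Serre's problem. For the group $G=\ZZ^d$, bijectivity of $\iota$ means that projective modules over Laurent polynomial rings are free. This is Swan's form \cite{Swa} of the theorem of Quillen and Suslin \cite{Qui,Sus1}. Its $K_0$-version is Grothendieck's much earlier theorem that these modules are stably free. Thus, the question has a stable part and an unstable part, and already for $\ZZ^d$ the latter is the harder one.

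\medskip

Our main result settles the unstable part for all amenable groupoids with the isotropy of Serre's problem (Theorem \ref{main}):

\smallskip
{\it Let $G$ be an amenable, second countable, Hausdorff ample groupoid whose isotropy groups are free abelian of finite rank, and let $K$ be a field. Then $\iota$ is an isomorphism if and only if $H_0(G_U)\to K_0(A_K(G_U))$ is an isomorphism for every open invariant set $U$.}
\smallskip

The stable condition can be deduced from known cases of the Farrell--Jones conjecture (Theorem \ref{graded}). In particular, $\iota$ is an isomorphism for every amenable action of a torsion free hyperbolic group on the Cantor set, for every free action of a torsion free solvable group, and for every groupoid with a $\ZZ^d$-valued cocycle whose kernel is AF (Corollary \ref{classes}). The last class contains $\ZZ^d$ itself, all graph groupoids, and all tiling groupoids, be they periodic, partially periodic or aperiodic. For tilings the result says that the range of any strictly local projection has a local, finitely supported basis (Theorem \ref{tiling}).

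We have not been able to prove the stable condition for every amenable groupoid, and we do not verify it for the groupoids of \cite{ABPS}.

\medskip

Let us indicate the ideas involved. Suppose that two modules become isomorphic after adding a module $C$. We show that $C$ can be replaced by a module which is small for every invariant measure. A small module can then be absorbed, in the manner of the cancellation theorems for simple $C^*$-algebras (cf.\ \cite{Bla}). To make $C$ small, we cut the unit space into almost invariant pieces in the spirit of Ornstein and Weiss \cite{OW}. Points with isotropy may have positive measure and may be limits of points without isotropy, so the pieces cannot be modelled on matrices over $K$. They are modelled on matrices over Laurent polynomial rings, where the theorems of Swan and Suslin apply.

The absorption needs a comparison theorem. Comparison was recently proved by Glasner and Liu for actions of amenable groups on compact zero dimensional spaces \cite{GL}, and by Elek and Tim\'ar \cite{ET} and Liu, Ma and Wu \cite{LMW} for minimal amenable groupoids. We need it for arbitrary compact open sets in a groupoid which is not minimal, so we include a proof. It uses the reduction of degree splitting to sinkless orientations, which comes from distributed computing \cite{GHK}.

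\medskip

Section \ref{Preliminaries} fixes notation and lists the results we quote. Section \ref{Type} deals with the type semigroup. Section \ref{Cancel} contains the decomposition and the cancellation argument. Theorem \ref{main} is proved in Section \ref{Modules} and Theorem \ref{graded} in Section \ref{Stable}. Sections \ref{Graphs} and \ref{Tilings} give the applications to inverse semigroups, graphs and tilings.

\section{Preliminaries}\label{Preliminaries}

This section collects the definitions and the known facts used below.

\medskip

All groupoids are second countable, Hausdorff and ample. The unit space of $G$ is $X$, and $G_Y$ is the reduction to $Y\subset X$. A \emph{$G$-set} is a compact open set $B\subset G$ on which $r$ and $s$ are injective. For $x\in s(B)$ we write $Bx$ for the range of the arrow of $B$ with source $x$. The algebra $A=A_K(G)$ consists of the locally constant, compactly supported functions $G\to K$ under convolution \cite{Ste}. For open invariant $U$, the algebra $A_K(G_U)$ is an ideal of $A$ with quotient $A_K(G_{X\setminus U})$.

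We always replace $G$ by its product with the full equivalence relation on $\NN$. This replaces $A$ by $M_\infty(A)$ and affects none of our hypotheses. Then $\Typ(G)$ is the set of classes $[D]$ of compact open sets $D\subset X$, where source and range of a $G$-set are identified, and addition is disjoint union. Likewise, $V(A)$ is the set of isomorphism classes $\langle p\rangle$ of the modules $pA$ with $p=p^2\in A$, and $\iota[D]=\langle 1_D\rangle$. Elements in the range of $\iota$ are called \emph{diagonal}. The groups $H_0(G)$ and $K_0(A)$ are the Grothendieck groups of $\Typ(G)$ and $V(A)$.

In either monoid, $a\le b$ means that $a+c=b$ for some $c$. If every orbit meeting $E$ also meets $F$, then $[E]\le n[F]$ for some $n$, by compactness. For compact open $Y\subset X$, let $\cM(Y)$ be the compact, possibly empty, set of $G_Y$-invariant probability measures on $Y$.

Amenability means topological amenability. It passes to open subgroupoids and is used in two forms \cite{ADR,CFW}.
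\begin{itemize}
\item[(A1)] Let $\cH$ be amenable with compact unit space, $S\subset\cH$ compact and $\varepsilon>0$. There is a locally constant, compactly supported $f:\cH\to[0,1]$ with $\sum_{s(g)=x}f(g)=1$ for all units $x$ and $\sum_{s(g)=r(h)}|f(gh)-f(g)|<\varepsilon$ for all $h\in S$.
\item[(A2)] If $G$ is amenable and $\mu\in\cM(Y)$, then the orbit relation on $Y$ is, up to a null set, an increasing union of Borel equivalence relations with finite classes.
\end{itemize}
We need two facts on the ring $R=K[\ZZ^r]$.
\begin{itemize}
\item[(R1)] Every projective $R$-module is free. See \cite{Swa} for finitely generated modules and \cite{Bas} for the others.
\item[(R2)] For $n\ge3$, the group $SL_n(R)$ is generated by elementary matrices \cite{Sus2}.
\end{itemize}
We also need two facts on a commutative monoid $M$.
\begin{itemize}
\item[(M1)] Suppose $a\le nb$ for some $n$, and $\varphi(a)<1$ for every additive $\varphi:M\to[0,\infty]$ with $\varphi(b)=1$. Then $(k+1)a\le kb$ for all large $k$ \cite[Proposition 2.1]{OPR}.
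\item[(M2)] $M$ is \emph{separative} if $a+2c=b+2c$ implies $a+c=b+c$. In that case $a+c=b+c$ implies $a=b$ whenever $c\le na$ and $c\le nb$ for some $n$ \cite[Lemma 2.1]{AGOP}.
\end{itemize}

\section{The type semigroup}\label{Type}

Throughout this section $G$ is amenable, with arbitrary isotropy. We prove a comparison property and separativity for $\Typ(G)$.

\medskip

Let $\Omega$ be compact open, and let $\tau=\tau^{-1}$ be a $G$-set which exchanges $\Omega$ with a disjoint set $\tau\Omega$. We call the points of $\Omega\cup\tau\Omega$ \emph{slots} and the pairs $\{\omega,\tau\omega\}$ \emph{edges}.

\begin{prop}\label{orient}
Let $\beta_1,\beta_2,\beta_3$ be $G$-sets with a common source $W$, whose ranges are disjoint sets of slots. Then there is a partition of $W$ into compact open sets $W_1,W_2,W_3$ such that $\bigcup_i\beta_iW_i$ contains no edge.
\end{prop}

\begin{proof}
We regard $x\in W$ as a vertex owning the three slots $\beta_ix$. Each vertex is to choose one of its slots, and no edge may be chosen twice.

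A \emph{step} is an arrow of some $\beta_j^{-1}\tau\beta_i$. It leaves a vertex through slot $i$ and enters the next one through slot $j$. A path of steps is \emph{reduced} if it never leaves a vertex through the slot by which it has just entered. Let $\cH$ be the open subgroupoid generated by $W$ and the steps. Every arrow of $\cH$ is the product of a reduced path. Choose $f$ as in (A1) for the set of steps and $\varepsilon=1/4$. Choose $L$ such that every arrow in $\supp f$ is the product of a reduced path of length less than $L$.

Let $m_i(x)$ be the total $f$-mass of those arrows which are products of reduced paths of length at most $L$ leaving $x$ through slot $i$. This function is locally constant. Suppose a step $h$ leaves $x$ through $i$ and enters $y$ through $j$. If $g\in\supp f$ has source $y$ and is not counted in $m_j(y)$, then $gh$ is counted in $m_i(x)$. Hence
$$m_i(x)+m_j(y)\ge 3/4.$$
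Let $x$ choose the first slot $i$ with $m_i(x)\le1/3$, if there is one. By the inequality, no edge is chosen twice.

This partial choice is a matching in the bipartite multigraph of vertices and edges, and it is given by compact open sets. We enlarge it until no augmenting path has length at most $2L+1$. To see that this is possible, assume that none is shorter than $\ell$. An augmenting path of length $\ell$ is determined by its initial vertex and by a word in finitely many $G$-sets. For a fixed word the initial vertices form a compact open set. If two shortest augmenting paths meet, they do so at the same position along both. So distinct paths with the same word are disjoint, and we may augment along all of them at once. This creates no new augmenting path of length at most $\ell$ \cite{HK}. Having treated each of the finitely many words, we can pass to the next length. A vertex which has a choice keeps one under augmentation.

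Suppose that some vertex $x$ still has no choice. We claim that each reduced path of length at most $L$ from $x$ enters each of its vertices through the slot chosen there. Indeed, if this holds up to some vertex, then the vertices so far are distinct, and the slot through which the path leaves is not chosen. The other slot of that edge must then be chosen, since otherwise we would have an augmenting path.

By the claim, such a path can be recovered from its endpoint by following the choices back to $x$. So different reduced paths of length at most $L$ from $x$ have different products, and $m_1(x)+m_2(x)+m_3(x)\le1$. But then $x$ had a choice from the start, a contradiction.
\end{proof}

\begin{lemma}\label{halve}
If $(2k+4)a\le 2c$ in $\Typ(G)$, then $ka\le c$.
\end{lemma}

\begin{proof}
It suffices to show the following and to apply it $k$ times: if $d\ge6$ and $da\le2c$, then $c=a+c'$ with $(d-2)a\le2c'$.

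Let $c=[\Omega]$ and $a=[D]$. There are $d$ $G$-sets with source $D$ whose ranges are disjoint sets of slots. Thus each $x\in D$ occupies $d$ slots. Let $W$ consist of two copies of $D$. Give the first copy of $x$ its first three slots and the second copy the next three. Proposition \ref{orient} selects two slots $\omega'(x)$ and $\omega''(x)$ of each $x$, and all selected slots lie in different edges.

Vacate the selected slots, and move the occupant of $\tau\omega''(x)$, if any, to $\omega'(x)$. The edges containing the slots $\omega''(x)$ are now empty. They correspond to a subset of $\Omega$ of class $a$. The occupied slots have class $(d-2)a$ and lie in the remaining edges.
\end{proof}

\begin{prop}\label{compare}
Let $E,F\subset Y$ be compact open, and let $F$ meet every orbit which meets $Y$. If $5\mu(E)<\mu(F)$ for all $\mu\in\cM(Y)$, then $[E]\le[F]$.
\end{prop}

\begin{proof}
An additive map $\varphi$ with $\varphi[F]=1$ is finite on $[Y]$. So it restricts to a positive multiple of some $\mu\in\cM(Y)$. By (M1), we have $5\cdot2^j[E]\le2^j[F]$ for large $j$. Put $k_j=5\cdot2^j-4$, so that $k_0=1$ and $k_{j+1}=2k_j+4$. By Lemma \ref{halve}, $k_{j+1}[E]\le2^{j+1}[F]$ implies $k_j[E]\le2^j[F]$. We descend to $j=0$.
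\end{proof}

\begin{prop}\label{separative}
$\Typ(G)$ is separative.
\end{prop}

\begin{proof}
We start with a standard observation (cf.\ \cite{Weh}). If $a+c=b+c$ and $L\in\NN$, then
$$a=d+t,\quad b=d+t',\quad t+c=t'+c,\quad Lt\le c$$
for suitable $d,t,t'$. To see this, represent $a,b,c$ by disjoint sets and the equation by a $G$-set $\theta$. Let $t$ be the class of the points in the first set whose first $L$ iterates under $\theta$ lie in the third set. All other points of the first set reach the second set within $L$ steps, which gives $d$. Deleting these short chains from $\theta$ and using the identity on their intermediate points gives $t+c=t'+c$.

Apply this to $(a+c)+c=(b+c)+c$. We get $a+c+t=a+c+t'=d+t+t'=b+c+t$. Thus,
\begin{equation}\label{small}
a+2c=b+2c\quad\Longrightarrow\quad a+c+t=b+c+t\ \text{ for some $t$ with } Lt\le c.
\end{equation}
Now let $a+2c=b+2c$. Use \eqref{small} with $L=2$ and write $c=c'+2t$, $a'=a+c'$, $b'=b+c'$. Then $a'+3t=b'+3t$. Two more applications of \eqref{small}, with $L=6$, give
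$$a'+t+s_1+s_2=b'+t+s_1+s_2,\qquad 6s_1\le t,\quad 6s_2\le t.$$
By Lemma \ref{halve}, $s_1+s_2\le t$. Hence $a'+2t=b'+2t$, i.e.\ $a+c=b+c$.
\end{proof}

\section{Cancellation}\label{Cancel}

In this section and the next one, $G$ is amenable and its isotropy groups are free abelian of finite rank. Our goal here is Proposition \ref{cancel}, by which a large module is diagonal if it becomes diagonal after adding a small diagonal one.

\begin{prop}\label{monotone}
Let $E,F\subset Y$ be compact open with $\iota[E]\le\iota[F]$. Then $F$ meets every orbit which meets $E$, and $\mu(E)\le\mu(F)$ for all $\mu\in\cM(Y)$.
\end{prop}

\begin{proof}
Choose $a\in1_FA1_E$ and $b\in 1_EA1_F$ with $ba=1_E$. The algebra $A$ acts on the vector space $K[O]$ spanned by an orbit $O$, and $a$ maps $K[O\cap E]$ injectively into $K[O\cap F]$. This gives the first claim.

Let $T$ be a class of the $j$-th relation in (A2). Let $T^\circ$ consist of the points of $T$ at which no arrow of $\supp a$ leaves $T$. Then $|T^\circ\cap E|\le|T\cap F|$. Integrate, and let $j\to\infty$.
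\end{proof}

Until the end of Lemma \ref{key} we fix the following data:
\begin{itemize}
\item compact open sets $C\subset Y$;
\item elements $u\in1_CA1_Y$ and $v\in1_YA1_C$ with $uv=1_C$;
\item $G$-sets $\sigma_1,\sigma_2$ with source $C$ and disjoint ranges in $Y\setminus C$.
\end{itemize}
Let $S=S^{-1}$ be a compact open subset of $G_Y$ containing $Y$, $\sigma_1$, $\sigma_2$, $\supp u$ and $\supp v$. Two points are \emph{neighbours} if an arrow of $S$ joins them.

\begin{definition}
A \emph{chart} consists of a compact open set $V_0\subset Y$, a finite family $(B_t)_{t\in T}$ of $G$-sets with source $V_0$ and disjoint ranges in $Y$, further $G$-sets $h_1,\ldots,h_r$, and a number $m\in\NN$.
\end{definition}

A \emph{word} of the chart is a possibly empty product of at most $m$ of the $h_i^{\pm1}$. Let $\Theta$ be the union of all $B_{t'}wB_t^{-1}$, where $w$ is a word. For compact open $V\subset V_0$, let $V^-$ be the set of $z\in V$ such that every word is defined at $z$ and maps it into $V$. Put
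$$W(V)=\bigcup_tB_tV,\qquad W^-(V)=\bigcup_tB_tV^-.$$
An arrow of $\Theta$ with source in $W^-(V)$ has its range in $W(V)$. Let $C(V)$ be the set of $x\in C\cap W^-(V)$ such that all arrows of $S$ with source $x$ lie in $\Theta$. All these sets are compact open, and $1_{C(V)}u=1_{C(V)}u1_{W(V)}$.

The chart is \emph{admissible} if for every compact open $V\subset V_0$ there is an invertible element $g$ of $1_{W(V)}A1_{W(V)}$ with
$$1_{C(V)}\,u\,g=1_{C(V)}.$$

\begin{prop}\label{chart}
Let $T\subset Y$ be a finite subset of an orbit and $y\in T$. There is an admissible chart with $y\in V_0$, $B_ty=t$ for $t\in T$ and $h_iy=y$ for all $i$, such that $\Theta$ contains every arrow of $S$ between points of $T$.
\end{prop}

\begin{proof}
Let $H\cong\ZZ^r$ be the isotropy group at $y$ and $R=K[H]$. For each $t$ in the orbit of $y$ choose an arrow $b_t$ from $y$ to $t$. The formula
$$a_{tt'}=\sum_{k\in H}a(b_tkb_{t'}^{-1})\,k$$
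defines a homomorphism from $A$ to the row and column finite matrices over $R$.

Let $J$ be the set of $t\in T\cap C$ all of whose neighbours lie in $T$. The $J\times T$ matrix $u_J=(u_{tt'})$ has the right inverse $(v_{t't})$. We claim that there is a product $\gamma$ of elementary $T\times T$ matrices with
$$(u_J\gamma)_{tt'}=\delta_{tt'}\qquad(t\in J,\ t'\in T).$$
This is trivial for empty $J$. Otherwise $|T|\ge|J|+2\ge3$, because of $\sigma_1$ and $\sigma_2$. By (R1), the kernel of $u_J$ is free. A basis of it and the columns of the right inverse form an invertible matrix $\gamma$ as required. Rescaling one kernel vector, we achieve $\det\gamma=1$, and (R2) applies. So we can write
$$\gamma=\prod_{\nu=1}^l\bigl(1+\lambda_\nu k_\nu e_{t_\nu t'_\nu}\bigr),\qquad \lambda_\nu\in K,\quad k_\nu\in H,\quad t_\nu\ne t_\nu'.$$

Choose $G$-sets $B_t\ni b_t$, and $G$-sets $h_i$ containing the elements of a basis of $H$. For $k\in H$ fix a product $w_k$ of the $h_i^{\pm1}$ which contains $k$. Let $m$ exceed the total length of $w_{k_1},\ldots,w_{k_l}$ plus the length of any $w_k$ with $b_tkb_{t'}^{-1}\in S$ for some $t,t'\in T$. Now restrict the $B_t$ to a common source $V_0\ni y$. Since $G$ is Hausdorff and $u$ is locally constant, the following hold if $V_0$ is small enough.
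\begin{itemize}
\item[(a)] The ranges of the $B_t$ are disjoint, and each lies in $C$ or in $Y\setminus C$.
\item[(b)] All words are defined on $V_0$. Words giving the same element of $H$ at $y$ give the same arrow at every point of $V_0$.
\item[(c)] Let $t\in J$ and $z\in V_0^-$. On the arrows with range $B_tz$, the function $u$ agrees with $\sum_{t'\in T}\sum_ku_{tt'}(k)1_{B_tw_kB_{t'}^{-1}}$, where $u_{tt'}(k)$ is the coefficient of $k$ in $u_{tt'}$.
\item[(d)] If $t\in(T\cap C)\setminus J$, every point of $B_tV_0$ is the source of an arrow of $S\setminus\Theta$.
\end{itemize}
Given $V\subset V_0$, put $W=W(V)$ and
$$g=\prod_{\nu=1}^l\Bigl(1_W+\lambda_\nu\,1_W\,1_{B_{t_\nu}w_{k_\nu}B_{t'_\nu}^{-1}}\,1_W\Bigr).$$
Each factor is $1_W$ plus an element of square zero, so $g$ is invertible.

By (a) and (d), a point of $C(V)$ has the form $x=B_tz$ with $t\in J$ and $z\in V^-$. Expand $ug$ on the arrows with range $x$, using (c). Only words of length at most $m$ occur. As $z\in V^-$, the factors $1_W$ have no effect. By (b), the terms then combine just as in the row $t$ of $u_J\gamma$. So only the unit $x$ remains, with coefficient $1$.
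\end{proof}

The next lemma patches the charts together.

\begin{lemma}\label{key}
For every $\varepsilon>0$ there are an invertible $g\in1_YA1_Y$ and a compact open $C^\circ\subset C$ with $1_{C^\circ}ug=1_{C^\circ}$ and $\mu(C\setminus C^\circ)\le\varepsilon$ for all $\mu\in\cM(Y)$.
\end{lemma}

\begin{proof}
Let $S$ be a union of $\kappa$ $G$-sets and put $\delta=\varepsilon/4\kappa$. There are only countably many compact open sets, hence only countably many admissible charts. List them so that each occurs infinitely often.

\smallskip
{\it Step 1: the construction.} We define decreasing compact open sets $Y_n$, starting with $Y_1=Y$. At stage $n$ we use the $n$-th chart, with its set $\Theta_n$. Put
$$\partial_n=s\bigl((S\setminus\Theta_n)\cap r^{-1}(Y_n)\bigr).$$
Let $O_n$ be the compact open set of $z\in V_0$ such that all $B_tz$ lie in $Y_n$ and at most $\delta|T|$ of them lie in $\partial_n$. Let $Z_n$ be the compact set of points of $O_n$ fixed by every $h_i$. We claim that there is a compact open $V_n$ with $Z_n\subset V_n\subset O_n$ and
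\begin{equation}\label{fat}
\mu(V_n\setminus V_n^-)\le\delta\mu(V_n)\qquad(\mu\in\cM(Y)).
\end{equation}
Fix a large $\ell$. The isotropy groups are abelian. So $Z_n$ has a compact open neighbourhood $V'$ on which all products of at most $2(r\ell+m)$ of the $h_i^{\pm1}$ are defined, take values in $O_n$, and depend only on their exponent sums. Put
$$V_n=\bigcup_{0\le k_1,\ldots,k_r<\ell}h_1^{k_1}\cdots h_r^{k_r}V'.$$
For $h=h_i^{\pm1}$ let $F_h=\{z\in V_n:hz\notin V_n\}$. The sets $h^{-j}F_h$ with $0\le j<\ell$ lie in $V_n$, and are therefore pairwise disjoint. Hence $\mu(F_h)\le\mu(V_n)/\ell$. Every point of $V_n\setminus V_n^-$ is carried into some $F_h$ by a word. The number of words does not depend on $\ell$, so \eqref{fat} holds for large $\ell$.

Put $W_n=W(V_n)$, $W_n^-=W^-(V_n)$ and $Y_{n+1}=Y_n\setminus W_n$. The set
$$\Delta_n=(W_n\setminus W_n^-)\cup(W_n\cap\partial_n)$$
satisfies $\mu(\Delta_n)\le2\delta\mu(W_n)$ for all $\mu\in\cM(Y)$.

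\smallskip
{\it Step 2: the set $Y_\infty=\bigcap_nY_n$ is null for every $\mu\in\cM(Y)$.} Suppose $\mu(Y_\infty)>0$. Take a relation from (A2) so large that the points having an inequivalent neighbour have measure less than $\delta\mu(Y_\infty)$. Then some class meets $Y_\infty$ in a nonempty set $T$ of which at most $\delta|T|$ points have a neighbour in $Y_\infty\setminus T$. As $T$ has finitely many neighbours, the same holds with $Y_n$ in place of $Y_\infty$ for all large $n$.

Choose $y\in T$ and a chart as in Proposition \ref{chart}. At any sufficiently late stage $n$ at which this chart is used, we have $y\in Z_n$. So $T\subset W_n$, which contradicts $T\subset Y_\infty$.

\smallskip
{\it Step 3: conclusion.} By Step 2 and Dini's theorem, there is $N$ with $\mu(Y_N)\le\varepsilon/2$ for all $\mu\in\cM(Y)$. Let $g_n$ be the element belonging to $V_n$ by admissibility. Put
$$g=1_{Y_N}+\sum_{n<N}g_n,\qquad C^\circ=\bigcup_{n<N}C(V_n).$$
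The $W_n$ are disjoint, so $g$ is invertible and $1_{C^\circ}ug=1_{C^\circ}$.

Let $x\in C\cap W_n$ lie neither in $C(V_n)$ nor in $\Delta_n$. Then an arrow of $S\setminus\Theta_n$ leads from $x$ to a point $x'\notin Y_n$. So $x'\in W_i$ for some $i<n$. The inverse arrow leads from $x'$ into $Y_i\setminus W_i$. If $x'\in W_i^-$, this arrow is not in $\Theta_i$, and $x'\in\partial_i$. In either case $x'\in\Delta_i$.

Thus $C\setminus C^\circ$ is covered by $Y_N$ and the neighbours of $\bigcup_n\Delta_n$. Its measure is at most $\varepsilon/2+2\kappa\delta=\varepsilon$.
\end{proof}

\begin{prop}\label{cancel}
Let $P\in V(A)$ and $e\in\Typ(G)$. If $P+\iota(e)$ is diagonal and $30\,\iota(e)\le P$, then $P$ is diagonal.
\end{prop}

\begin{proof}
We may assume $e\ne0$. Let $P+\iota(e)=\iota(a)$. Then $\iota(31e)\le\iota(a)$. Propositions \ref{monotone} and \ref{compare}, applied on the union of representatives of $31e$ and $a$, give $6e\le a$. Write $a=d+2e$ with $4e\le d$, and $P=P_0+\iota(e)$. Then
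$$P_0+\iota(2e)=\iota(d+2e).$$
Choose disjoint sets $D,C$ with $[D]=d$ and $[C]=2e$. The equation gives $u\in1_CA1_{D\cup C}$ and $v\in1_{D\cup C}A1_C$ with $uv=1_C$, such that the kernel of $u:1_{D\cup C}A\to1_CA$ has class $P_0$. As $4e\le d$, there are $G$-sets $\sigma_1,\sigma_2$ with source $C$ and disjoint ranges in $D$.

Let $Y$ be the union of $C$, these two ranges, $s(\supp u)$ and $r(\supp v)$. Let $F\subset C$ represent $e$. Then $F$ meets every orbit meeting $Y$, so $\mu(F)$ is bounded away from $0$ on $\cM(Y)$. Apply Lemma \ref{key} with small $\varepsilon$ and put $E=C\setminus C^\circ$. By Proposition \ref{compare}, $[E]\le e$.

Extend $g$ by the identity to an automorphism of $1_{D\cup C}A$. The kernel of $1_{C^\circ}u$ has class $P_0+\iota[E]$. The kernel of $1_{C^\circ}ug=1_{C^\circ}$ is $1_{D\cup E}A$. As $g$ identifies these kernels,
$$P_0+\iota[E]=\iota(d)+\iota[E].$$
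Adding a complement of $[E]$ in $e$, we find $P=\iota(d+e)$.
\end{proof}

\section{Projective modules}\label{Modules}

We now prove the main theorem. Proposition \ref{cancel} takes care of the orbits on which a module has large rank. The remaining orbits are treated directly.

\medskip

Let $y\in X$ have isotropy group $H$. The vector space $M_y$ spanned by the arrows with source $y$ is a left $A$-module and a free right $K[H]$-module. For an idempotent $p\in A$, the $K[H]$-module $pM_y$ is free by (R1). Its rank $\rk_y(p)\in\{0,1,\ldots,\infty\}$ depends only on $\langle p\rangle$ and on the orbit $O$ of $y$. It is additive in $\langle p\rangle$, and $\rk_y(1_D)=|O\cap D|$. Put
$$U_L(p)=\{y\in X:\rk_y(p)\ge L\}.$$

\begin{prop}\label{local}
Every $y\in U_L(p)$ has a compact open neighbourhood $V$ with $L\,\iota[V]\le\langle p\rangle$. In particular, $U_L(p)$ is open and invariant.
\end{prop}

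\begin{proof}
There are $\xi_1,\ldots,\xi_L\in pM_y$ and $K[H]$-linear functionals $\eta_i$ on $M_y$ with $\eta_i(\xi_j)=\delta_{ij}$. The $\xi_j$ involve only finitely many basis vectors, so we may assume that the $\eta_i$ vanish on all the others. Then there are $a_j\in pA$ and $b_i\in A$ such that $a_j$ restricts to $\xi_j$ and $b_ia_j$ agrees with $\delta_{ij}1_{\{y\}}$ on $H$.

The intersection of the sets $G_V$ over all compact open $V\ni y$ is $H$. By compactness of supports, $1_Vb_ia_j1_V=\delta_{ij}1_V$ for small $V$. So $L$ copies of $1_VA$ form a direct summand of $pA$.
\end{proof}

\begin{prop}\label{smallrank}
Let $Z=X\setminus U_L(p)$. The image of $p$ in $A_K(G_Z)$ has a diagonal class.
\end{prop}

\begin{proof}
If $\rk_y(p)=0$, then $p$ vanishes on all arrows with source $y$. Hence $p=1_Cp1_C$ for a compact open $C\subset U_1(p)$. By Proposition \ref{local}, $\iota[C]\le n\langle p\rangle$ for some $n$. So each orbit in $Z$ meets $C$ in at most $nL$ points.

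Let $\cH$ be the open subgroupoid of $G_Z$ generated by $C\cap Z$ and $G_Z\cap\supp p$. Two points in an orbit of $\cH$ are joined by a product of at most $nL$ generators and their inverses. Hence the $\cH$-saturation of a compact open set is compact open.

Let $O$ be an orbit of $\cH$. The algebra of $\cH_O$ is a matrix algebra over some $K[\ZZ^r]$. By (R1), there are $a,b\in A_K(\cH)$ and a compact open $D\subset C\cap Z$ such that $ab-p$ and $ba-1_D$ vanish on $\cH_O$. The sources of their supports form a compact open set disjoint from $O$. The complement of its saturation is a compact open invariant neighbourhood of $O$, over which $p$ is equivalent to $1_D$. Finitely many such neighbourhoods cover $C\cap Z$. We make them disjoint and add the equivalences.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $G$ be an amenable, second countable, Hausdorff ample groupoid whose isotropy groups are free abelian of finite rank. For every field $K$ the following are equivalent:\\
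(i) $\iota:\Typ(G)\to V(A_K(G))$ is an isomorphism.\\
(ii) $H_0(G_U)\to K_0(A_K(G_U))$ is an isomorphism for every open invariant $U\subset X$.\\
In this case, $V(A_K(G))$ is a separative refinement monoid.
\end{theorem}

\begin{proof}
(i)$\Longrightarrow$(ii). The monoids $\Typ(G_U)$ and $V(A_K(G_U))$ are the submonoids of classes supported in $U$. They correspond under $\iota$.

(ii)$\Longrightarrow$(i). Let $\iota[D]=\iota[D']$. By Proposition \ref{monotone}, $D$ and $D'$ have the same saturation $U$. By (ii), $[D]+c=[D']+c$ for some $c\in\Typ(G_U)$. Proposition \ref{separative} and (M2) give $[D]=[D']$. So $\iota$ is injective.

Let $p\in A$ be an idempotent. Put $U=U_{30}(p)$ and $I=A_K(G_U)$. By Proposition \ref{smallrank}, there are a compact open $D$ and elements $a\in pA1_D$, $b\in1_DAp$ with $ab-p\in I$ and $ba-1_D\in I$. Choose a compact open $E\subset U$ with $(p-ab)1_E=p-ab$. The map
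$$pA\longrightarrow1_DA\oplus1_EA,\qquad \xi\mapsto(b\xi,1_E\xi),$$
has the left inverse $(\xi,\eta)\mapsto a\xi+(p-ab)\eta$. It is an isomorphism modulo $I$, so its cokernel is isomorphic to $qA$ for an idempotent $q\in I$.

Every idempotent of $I$ lies below some $1_F\in I$. So (ii) yields $d_1,d_2\in\Typ(G_U)$ with $\langle q\rangle+\iota(d_1)=\iota(d_2)$. Therefore
$$\langle p\rangle+\iota(d_2)=\iota([D]+[E]+d_1)$$
is diagonal. By Proposition \ref{local} and compactness, $d_2=e_1+\cdots+e_n$ with $30\,\iota(e_i)\le\langle p\rangle$ for each $i$. Proposition \ref{cancel} removes the $e_i$ one at a time, and $\langle p\rangle$ is diagonal.

Finally, $\Typ(G)$ has refinement, as one sees by intersecting partitions, and it is separative by Proposition \ref{separative}.
\end{proof}

\begin{remark}{\rm
It is not enough to assume that the isotropy is torsion free and polycyclic. For the fundamental group $G$ of the Klein bottle, (ii) holds by Proposition \ref{K0} below. However, $K[G]$ has finitely generated projective modules which are not free \cite{Lew}.}
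\end{remark}

\section{The stable condition}\label{Stable}

Here we derive condition (ii) from known results in algebraic $K$-theory.

\medskip

A groupoid is \emph{AF} if each compact subset lies in a compact open principal subgroupoid. A countable group is a \emph{Farrell--Jones group} if it satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. Examples are hyperbolic groups \cite{BLR}, virtually solvable groups \cite{Weg} and cocompact lattices in virtually connected Lie groups \cite{BFL}.

\begin{prop}\label{skew}
If a continuous cocycle $c:G\to\Pi$ into a countable group has AF kernel, then the skew product $G\times_c\Pi$ is AF.
\end{prop}

\begin{proof}
The reduction of $G\times_c\Pi$ to a level $X\times\{\pi\}$ is a copy of the kernel. So $G\times_c\Pi$ is principal. Let $S=S^{-1}$ be compact open and supported on finitely many levels. It suffices to show that the subgroupoid generated by $S$ has orbits of bounded size, for then it is compact.

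We use induction on the number of levels. Fix a level $\pi$. The arrows of $S$ avoiding it generate a compact subgroupoid $\cH$. A product of arrows of $S$ which starts and ends on level $\pi$ is a product of arrows of $S\cup S\cH S$ which start and end there. These form a compact subset of a copy of the kernel. So the orbits meet level $\pi$ in sets of bounded size.
\end{proof}

\begin{prop}\label{K0}
Let $\Pi$ be a torsion free Farrell--Jones group and $c:G\to\Pi$ a continuous cocycle with AF kernel. Then $H_0(G)\to K_0(A_K(G))$ is an isomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{skew}, $B=A_K(G\times_c\Pi)$ is a directed union of finite products of matrix algebras over $K$, whose matrix units are indicator functions of compact open bisections. Thus $K_0(B)=H_0(G\times_c\Pi)$ and $K_n(B)=0$ for $n<0$. The group $\Pi$ acts on $B$ by translation. The crossed product $B\rtimes\Pi$ is the algebra of finite $\Pi\times\Pi$ matrices over $A$, so it has the $K$-theory of $A$.

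Let $\cA$ be the additive $\Pi$-category of idempotent matrices over $B$. For each $m$, the ring $B[\ZZ^m]$ is a directed union of regular noetherian rings with flat inclusions. So $\cA[\ZZ^m]$ is regular coherent. For such a category and any automorphism $\Phi$, Bartels and L\"uck \cite{BL} show that the non-connective $K$-theory of $\cA_\Phi[t,t^{-1}]$ is the mapping torus of the induced map on the $K$-theory of $\cA$. In other words, assembly with respect to the trivial family is an isomorphism for each infinite cyclic subgroup of $\Pi$.

Every nontrivial virtually cyclic subgroup of $\Pi$ is infinite cyclic. The Farrell--Jones property and the transitivity principle (see \cite{BFL}) therefore give
$$K_*(B\rtimes\Pi)\cong H^\Pi_*(E\Pi;\mathbf K_\cA).$$
The spectral sequence $H_i(\Pi;K_j(B))$ converging to the right hand side lies in the first quadrant. Hence the natural map from the coinvariants $K_0(B)_\Pi$ to $K_0(A)$ is an isomorphism. These coinvariants are $H_0(G\times_c\Pi)_\Pi=H_0(G)$.
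\end{proof}

The hypothesis of Proposition \ref{K0} passes to every $G_U$. So Theorem \ref{main} yields the following.

\begin{theorem}\label{graded}
Let $G$ be as in Theorem \ref{main}. Suppose that $G$ has a continuous cocycle with AF kernel into a torsion free Farrell--Jones group. Then $\iota:\Typ(G)\to V(A_K(G))$ is an isomorphism for every field $K$.
\end{theorem}

\begin{coro}\label{classes}
Let $c:G\to\Pi$ be a continuous cocycle with AF kernel; for instance, let $G$ come from an action or a partial action of $\Pi$. Then $\iota$ is an isomorphism in each of the following cases:\\
(a) $\Pi=\ZZ^d$.\\
(b) $\Pi$ is torsion free and virtually solvable, and the isotropy groups of $G$ are finitely generated and abelian.\\
(c) $\Pi$ is torsion free and hyperbolic, and $G$ is amenable.
\end{coro}

\begin{proof}
The isotropy groups embed in $\Pi$ under $c$. In cases (a) and (b), $G$ is amenable, since $\Pi$ and the kernel are \cite{RW}. In case (c), the isotropy groups are amenable, hence trivial or infinite cyclic.
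\end{proof}

\section{Application to inverse semigroups and graphs}\label{Graphs}

We return to the setting of \cite{Len}. Let $\Gamma$ be a countable inverse semigroup with zero. A \emph{pure grading} of $\Gamma$ by a group $\Pi$ is a map $\sigma:\Gamma\setminus\{0\}\to\Pi$ such that $\sigma(xy)=\sigma(x)\sigma(y)$ whenever $xy\ne0$, and such that only idempotents are mapped to $1$.

Such a $\Gamma$ is $0$-$E$-unitary, so its universal groupoid $G_u(\Gamma)$ is Hausdorff. We omit the isolated unit $0$ from $G_u(\Gamma)$. Its Steinberg algebra is then the contracted semigroup algebra $K_0[\Gamma]$, in which the zero of $\Gamma$ is the zero element \cite{Ste}. Under condition (LC) of \cite{Len}, the minimal groupoid $G_m(\Gamma)$ is a closed reduction of $G_u(\Gamma)$.

The arrows of $G_u(\Gamma)$ are classes of directed subsets of $\Gamma\setminus\{0\}$, and $\sigma$ is constant on each such subset. So $\sigma$ induces a continuous cocycle whose kernel is the unit space. Thus, Theorem \ref{graded} and Corollary \ref{classes} apply to $G_u(\Gamma)$ and to its closed reductions. We single out one case.

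\begin{coro}\label{semigroup}
If $\Gamma$ has a pure grading by $\ZZ^d$, then $V(K_0[\Gamma])\cong\Typ(G_u(\Gamma))$. If $\Gamma$ also satisfies (LC), then $V(A_K(G_m(\Gamma)))\cong\Typ(G_m(\Gamma))$.
\end{coro}

For a row finite graph, the lag is a $\ZZ$-valued cocycle on the graph groupoid whose kernel is AF. So Corollary \ref{classes}(a) recovers the description of projective modules in \cite{AMP}, without any use of Bergman's theory. The same reasoning applies to the path groupoids of the higher rank graphs of \cite{KP}.

\section{Application to tilings}\label{Tilings}

Let $T$ be a tiling of $\RR^d$ which has, up to translation, only finitely many patterns of each diameter. Let $\Gamma$ be its inverse semigroup of doubly pointed patterns. By \cite{Kel,Len}, $G=G_m(\Gamma)$ is the tiling groupoid. Its units are the pointed tilings in the hull of $T$. The algebra $A_K(G)$ consists of the operators of finite range on the tiles whose matrix elements depend only on a bounded surrounding pattern. We call such operators \emph{strictly local}.

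Mark an interior point in each tile, compatibly with translations. The vectors between the marks of tiles of $T$ generate a group $\Pi\subset\RR^d$. It is generated by the finitely many vectors between adjacent tiles, so $\Pi\cong\ZZ^N$ for some $N$. Sending a doubly pointed pattern to the vector between its two marked tiles is a pure grading. Corollary \ref{semigroup} therefore gives the following.

\begin{theorem}\label{tiling}
Let $p$ be an idempotent matrix of strictly local operators. There are compact open sets $D_1,\ldots,D_n$ of pointed tilings and matrices $a,b$ of strictly local operators with
$$ab=p,\qquad ba=\operatorname{diag}(1_{D_1},\ldots,1_{D_n}).$$
The class $[D_1]+\cdots+[D_n]\in\Typ(G)$ is a complete invariant of $p$ up to strictly local equivalence.
\end{theorem}

We may assume $a=pa$ and $b=bp$. On any tiling in the hull, the nonzero columns of $a$ then form a basis of the range of $p$ on finitely supported vectors. This basis is indexed by the occurrences of finitely many pointed patterns. Each basis vector is finitely supported and determined by its surroundings, and the same holds for the dual basis given by $b$. For periodic tilings, this is the known existence of compactly supported, not necessarily orthogonal, Wannier bases (cf.\ \cite{Rea}). No assumption on periods, repetitivity or dimension is needed here.

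Finally, let $K=\mathbb C$ and let $\mu$ be an invariant probability measure on the units. The trace per tile of $p$ equals that of $ba$, which is $\sum_i\mu(D_i)$. So the density of states of a strictly local projection is a sum of pattern frequencies in every dimension.

\begin{thebibliography}{ABPS}

\bibitem[ADR]{ADR} C. Anantharaman-Delaroche, J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem[ABPS]{ABPS} P. Ara, J. Bosa, E. Pardo, A. Sims, The groupoids of adaptable separated graphs and their type semigroup, arXiv:1904.05197.

\bibitem[AE]{AE} P. Ara, R. Exel, Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions, Adv. Math. 252 (2014).

\bibitem[AGOP]{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara, E. Pardo, Separative cancellation for projective modules over exchange rings, Israel J. Math. 105 (1998).

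\bibitem[AMP]{AMP} P. Ara, M. A. Moreno, E. Pardo, Nonstable $K$-theory for graph algebras, Algebr. Represent. Theory 10 (2007).

\bibitem[BFL]{BFL} A. Bartels, F. T. Farrell, W. L\"uck, The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups, J. Amer. Math. Soc. 27 (2014).

\bibitem[BL]{BL} A. Bartels, W. L\"uck, Vanishing of Nil-terms and negative $K$-theory for additive categories, Forum Math. Sigma (2024).

\bibitem[BLR]{BLR} A. Bartels, W. L\"uck, H. Reich, The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups, Invent. Math. 172 (2008).

\bibitem[Bas]{Bas} H. Bass, Big projective modules are free, Illinois J. Math. 7 (1963).

\bibitem[Bla]{Bla} B. Blackadar, A stable cancellation theorem for simple $C^*$-algebras, Proc. London Math. Soc. 47 (1983).

\bibitem[CFW]{CFW} A. Connes, J. Feldman, B. Weiss, An amenable equivalence relation is generated by a single transformation, Ergodic Theory Dynam. Systems 1 (1981).

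\bibitem[ET]{ET} G. Elek, \'A. Tim\'ar, The almost finite--purely infinite dichotomy for minimal amenable ample groupoids, arXiv:2610.06713.

\bibitem[GHK]{GHK} M. Ghaffari, J. Hirvonen, F. Kuhn, Y. Maus, J. Suomela, J. Uitto, Improved distributed degree splitting and edge coloring, Distrib. Comput. 33 (2020).

\bibitem[GL]{GL} E. Glasner, C. Liu, Comparison and almost finiteness for actions of amenable groups, arXiv:2609.23702.

\bibitem[HK]{HK} J. E. Hopcroft, R. M. Karp, An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs, SIAM J. Comput. 2 (1973).

\bibitem[Kel]{Kel} J. Kellendonk, The local structure of tilings and their integer group of coinvariants, Comm. Math. Phys. 187 (1997).

\bibitem[KP]{KP} A. Kumjian, D. Pask, Higher rank graph $C^*$-algebras, New York J. Math. 6 (2000).

\bibitem[Len]{Len} D. H. Lenz, On an order based construction of a groupoid from an inverse semigroup, Proc. Edinb. Math. Soc. 51 (2008).

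\bibitem[Lew]{Lew} J. Lewin, Projective modules over group-algebras of torsion-free groups, Michigan Math. J. 29 (1982).

\bibitem[LMW]{LMW} C. Liu, X. Ma, J. Wu, Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability, arXiv:2610.08511.

\bibitem[OW]{OW} D. S. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, J. Analyse Math. 48 (1987).

\bibitem[OPR]{OPR} E. Ortega, F. Perera, M. R{\o}rdam, The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra, Int. Math. Res. Not. (2012).

\bibitem[Pat]{Pat} A. L. T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, 1999.

\bibitem[Qui]{Qui} D. Quillen, Projective modules over polynomial rings, Invent. Math. 36 (1976).

\bibitem[Rea]{Rea} N. Read, Compactly supported Wannier functions and algebraic $K$-theory, Phys. Rev. B 95 (2017).

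\bibitem[RW]{RW} J. Renault, D. P. Williams, Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Ste]{Ste} B. Steinberg, A groupoid approach to discrete inverse semigroup algebras, Adv. Math. 223 (2010).

\bibitem[Sus1]{Sus1} A. A. Suslin, Projective modules over polynomial rings are free, Dokl. Akad. Nauk SSSR 229 (1976).

\bibitem[Sus2]{Sus2} A. A. Suslin, On the structure of the special linear group over polynomial rings, Math. USSR Izv. 11 (1977).

\bibitem[Swa]{Swa} R. G. Swan, Projective modules over Laurent polynomial rings, Trans. Amer. Math. Soc. 237 (1978).

\bibitem[Weg]{Weg} C. Wegner, The Farrell--Jones conjecture for virtually solvable groups, J. Topol. 8 (2015).

\bibitem[Weh]{Weh} F. Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

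\end{thebibliography}
\end{document}
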